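\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rev}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hP}{\widehat{P}^{\ast}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{A martingale proof of the time reversal theorem for ancestral
lineages in logistic populations near stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a birth and death process with logistic competition in which the
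traits of the individuals drift and jump. Henry, M\'el\'eard and Tran showed
that, in a large population started near its stationary profile, the lineage of
a uniformly sampled individual is, backward in time, a homogeneous Markov
process. We give a short and self-contained proof. Multiplying the population by
the exponential of its integrated size removes the competition exactly, so that
a single martingale replaces the limit theorem for the population, the coupling
with a branching process and the spinal construction. Time is then reversed by
reading a product of jump densities in the opposite order. No moment assumption
is needed, and the birth and death rates may both be unbounded.
\end{abstract}

\noindent Keywords: individual-based models, logistic competition, historical
process, ancestral lineage, Feynman--Kac martingale, time reversal.

\medskip
\noindent\emph{MSC 2020 subject classification:} 92D25, 92D15, 60J80, 60K35,
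60F99.

\section{Introduction}

This note concerns the past traits of an individual picked at random in a
population that adapts to a moving environment. The model is that of Henry,
M\'el\'eard and Tran \cite{HMT}. Each individual has a real trait. When this
trait is $x$, the individual produces a copy of itself at rate $b(x)$ and dies at
rate $d(x)+N^K_t/K$, where $N^K_t$ is the number of individuals alive and $K$ is
a large parameter. Along each life, the trait follows the Markov process with
generator
\[
L\varphi(x)=\rho\,\varphi'(x)+\gamma\int_\R\big(\varphi(y)-\varphi(x)\big)\,m(x,y)\,dy .
\]
The drift $\rho\in\R$ accounts for the environment, and the jumps, of rate
$\gamma>0$, are the mutations. Let $V^K_t$ be the set of individuals alive at
time $t$. For $i\in V^K_t$ and $s\le t$, let $X^i_s$ be the trait at time $s$ of
$i$ or of its ancestor. Given a sampling time $T>0$, the traits and the lineages
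are recorded by
\[
Z^K_t=\frac1K\sum_{i\in V^K_t}\delta_{X^i_t},
\qquad
H^K_T=\frac1K\sum_{i\in V^K_T}\delta_{(X^i_s,\ s\le T)} .
\]
With $h=b-d$ and $L^*$ the formal adjoint of $L$, the macroscopic equation of
the model is
\begin{equation}\label{eq:pde}
\partial_tf_t=L^*f_t+\Big(h-\int_\R f_t(y)\,dy\Big)f_t .
\end{equation}
Here is the main result of \cite{HMT} in informal terms. The precise statement
that we prove is Theorem~\ref{thm:main}.

\begin{thm}\label{thm:intro}
Let $F$ be a positive stationary solution of \eqref{eq:pde}, of mass $\lambda$,
and suppose that $Z^K_0$ converges to $F(x)dx$. As $K\to\infty$, the time
reversal of the lineage of a uniform individual of $V^K_T$ converges in law to
the Markov process $Y^R$ with initial density $F/\lambda$ and semigroup
\begin{equation}\label{eq:PR}
P^R_t\varphi=\frac{\hP_t(F\varphi)}{F},
\qquad
\hP_tg(x)=\E_x\Big[e^{\int_0^t(h(X^*_s)-\lambda)ds}g(X^*_t)\Big],
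\end{equation}
where $X^*$ has generator $L^*$. In particular the limit is time-homogeneous and
does not depend on $T$.
\end{thm}

The process $Y^R$ has generator (see Proposition~\ref{prop:gen})
\begin{equation}\label{eq:LR}
L^R\varphi(x)=-\rho\,\varphi'(x)
+\gamma\int_\R\big(\varphi(y)-\varphi(x)\big)\frac{F(y)}{F(x)}\,m(y,x)\,dy .
\end{equation}

A first theorem of this kind was obtained for Brownian mutations by Calvez,
Henry, M\'el\'eard and Tran \cite{CHMT}. The proof in \cite{HMT} goes through
five stages: convergence of $Z^K$ to the solution of \eqref{eq:pde}; coupling
with a branching process in which competition is frozen; a many-to-one formula
and an inhomogeneous spinal process; duality for two pairs of semigroups; and
the general theory of time reversal going back to Nagasawa \cite{Nag}. Deangeli
Bravo \cite{DB} has recently treated a model with horizontal transfer and without
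stationarity. His handling of the Feynman--Kac semigroups is more direct, but the
five stages remain. Backward processes of the form \eqref{eq:PR} also arise in
deterministic mutation--selection models \cite{HRWB,FGP}. For lineages under
other density-dependent interactions, see the spine constructions of
\cite{Ban,Kub} and the lookdown construction of \cite{EKLRT}.

Our proof rests on two observations. First, competition kills all individuals at
the same rate, so its mean effect is cancelled exactly by the random factor
$\exp(\int_0^tN^K_s/K\,ds)$. This factor has no effect on the law of a sampled
lineage. We obtain a local martingale for the interacting system itself, with
jumps of order $1/K$, and the law of large numbers for lineages follows at once.
There is no compactness argument, no coupling and no spine, and the evolution
equation \eqref{eq:pde} is never solved. Second, given the jump times, a path of
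the trait process and its reversal have the same explicit density. This takes
the place of semigroup duality and of the general theory of time reversal.

Neither device is new in itself. Reweighting a particle system to obtain a
Feynman--Kac martingale is the method of unnormalized measures of Del Moral and
Miclo \cite{DM}. It was applied to branching processes with Moran type
interactions by Cox, Horton and Villemonais \cite{CHV}, which is the closest
precedent we know for Section~\ref{sec:FK}. A Feynman--Kac formula for a logistic
historical superprocess appears in \cite{MT}. Reversing a path through its density
is classical for jump processes; see \cite{LP} for the reversal of stationary
piecewise deterministic processes. Our contribution is to show that these devices
suffice for Theorem~\ref{thm:intro}. The cancellation requires competition to be
independent of the trait, so it does not cover the transfer term of \cite{DB}.

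Section~\ref{sec:model} gives the assumptions, reverses the trait process and
constructs $Y^R$. Section~\ref{sec:FK} contains the martingale and the law of
large numbers. The theorem is deduced in Section~\ref{sec:concl}, and
Appendix~\ref{app} checks that the population does not explode. No result of the
works above is used.

\medskip
\noindent\textbf{Notations:} We write $\langle\mu,f\rangle=\int f\,d\mu$ and
identify $F$ with the measure $F(x)dx$. The supremum norm is $\|\cdot\|$ and the
norm of $L^1(\R)$ is $\|\cdot\|_1$. Let $\D=\D([0,T],\R)$ be the Skorokhod space,
and let $\CC$ be the set of bounded Borel functions on $\D$ that are continuous
for $\|\cdot\|$. It contains all bounded Skorokhod-continuous functions. The
reversal $\Rev:\D\to\D$ is given by $(\Rev\omega)_s=\omega_{(T-s)-}$ for $s<T$
and $(\Rev\omega)_T=\omega_0$. It is Borel and does not increase uniform
distances, so $\Phi\circ\Rev\in\CC$ whenever $\Phi\in\CC$. Statement numbers and
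comments on \cite{HMT} refer to its arXiv version of January 2022.

\section{Model and backward process}\label{sec:model}

\subsection{The particle system and its assumptions}\label{ssec:hyp}

The following conditions are in force throughout.

\medskip
\noindent\textbf{Assumptions $(A)$}
\begin{itemize}
\item[(a)] The rates $b,d\ge0$ are Borel and locally bounded. The function
$h=b-d$ is continuous, and $h\le c$ for some $c\ge0$.
\item[(b)] The kernel $m\ge0$ is Borel, $\int m(x,y)dy=\int m(y,x)dy=1$ for all
$x$, and $x\mapsto m(x,y)dy$ is weakly continuous.
\item[(c)] The function $F>0$ has finite mass $\lambda$ and is a weak stationary
solution of \eqref{eq:pde}: with $h^\lambda=h-\lambda$, we have
$\langle F,L\varphi+h^\lambda\varphi\rangle=0$ for all $\varphi\in C^1_c(\R)$.
\end{itemize}

Local boundedness of the rates, on which \cite{HMT} is silent, is the convention
under which we construct the particle system. The other conditions in (a) and (b)
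are part of Assumptions $(H)$ of \cite{HMT}. The profile $F$ in (c) is a datum of
the theorem, here as there; its existence is a separate spectral question,
studied in \cite{CG}.

We do not use the remaining hypotheses of \cite{HMT}, namely the decay of $h$,
the minorization $m(x,y)\ge\kappa_0\ind_{|x-y|<\varepsilon}$, and the bound
$\sup_x\int|y|^{2q}m(x,y)dy<\infty$. As printed, the last two are incompatible
(let $x\to\infty$), and the bound is presumably meant for the increment $y-x$.
Our result applies however it is amended.

\begin{ex}
Let $g$ be the standard Gaussian density and $\lambda>0$. Assumptions $(A)$ hold
with $m(x,y)=g(y-x)$, $F=\lambda g$,
$h(x)=\lambda+\gamma-\rho x-\gamma e^{x^2/4}/\sqrt2$, and any locally bounded
rates whose difference is $h$.
\end{ex}

It is convenient to attach to each individual a label $\omega\in\D$, namely its
lineage up to the present, continued with slope $\rho$ until time $T$. Let
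$\omega^{t,y}$ be the path equal to $\omega_s$ for $s<t$ and to $y+\rho(s-t)$ for
$s\ge t$, and set $n^K_t=N^K_t/K$. An initial individual of trait $x$ has label
$s\mapsto x+\rho s$. At time $t$, an individual with label $\omega$
\begin{itemize}
\item creates a new individual with label $\omega$ at rate $b(\omega_t)$;
\item dies at rate $d(\omega_t)+n^K_t$;
\item changes its label to $\omega^{t,y}$ at rate $\gamma m(\omega_t,y)\,dy$.
\end{itemize}
Let $H^K_t$ be the measure that gives mass $1/K$ to the label of each living
individual. It is constant between events, and at $t=T$ it is the measure of the
Introduction. The following routine fact is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:size}
Almost surely, finitely many events occur in $[0,T]$. Moreover
$\bar n^K=\sup_{t\le T}n^K_t$ satisfies
$\PP(\bar n^K>r\mid Z^K_0)\le e^{cT}n^K_0/r$ for all $r>0$.
\end{lem}

\subsection{Duality for the paths of the trait process}

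The processes $X$ and $X^*$ both jump at the times of a Poisson process of rate
$\gamma$. The first has slope $\rho$ and jumps from $x$ to $y$ with density
$m(x,y)$. The second has slope $-\rho$ and jumps from $x$ to $y$ with density
$m(y,x)$. For a bounded Borel function $\Phi$ on $\D$, put
\[
U\Phi(x)=\E_x\Big[e^{\int_0^Th^\lambda(X_s)ds}\,\Phi(X)\Big],
\qquad\text{so that }\|U\Phi\|\le e^{cT}\|\Phi\| .
\]

\begin{lem}\label{lem:path}
\textup{(i)} For every Borel function $\Psi\ge0$ on $\D$,
\[
\int_\R\E_x\big[\Psi(\Rev X)\big]\,dx=\int_\R\E_x\big[\Psi(X^*)\big]\,dx .
\]
\textup{(ii)} If $\Phi\in\CC$, then $U\Phi$ is continuous.
\end{lem}

\begin{proof}
Fix $0=t_0<t_1<\dots<t_k<t_{k+1}=T$. For $z=(z_0,\dots,z_k)$, let $\omega(z)$ be
the path equal to $z_j+\rho s$ for $s\in[t_j,t_{j+1})$ and continuous at $T$.

(i) Start $X$ from the Lebesgue measure and let its jump times be
$t_1,\dots,t_k$. Then $X=\omega(z)$, where $z$ has density
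\[
p(z)=\prod_{j=1}^km(z_{j-1}+\rho t_j,\ z_j+\rho t_j).
\]
Now start $X^*$ from the Lebesgue measure and let its jump times be
$T-t_k,\dots,T-t_1$. Then $X^*=\Rev\omega(z)$, where the starting point is
$z_k+\rho T$ and the jump at time $T-t_j$ leads from $z_j+\rho t_j$ to
$z_{j-1}+\rho t_j$. So $z$ has density $p$ again. It remains to integrate over
the Poisson process, whose law is invariant under $t\mapsto T-t$.

(ii) Given the jump times, $e^{\int_0^Th^\lambda(X_s)ds}\Phi(X)$ is a bounded
continuous function of $z$. By $(A.b)$, integrating out $z_k,\dots,z_1$ in turn
preserves continuity, and leaves a continuous function of $z_0=x$. Dominated
convergence allows us to average over the jump times.
\end{proof}

\subsection{The stationary solution and the process $Y^R$}

\begin{prop}\label{prop:stat}
After a modification of $F$ on a null set, there is a Borel set $E$ of full
Lebesgue measure, which $X^*$ almost surely does not leave, such that
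\[
\hP_tF(x)=F(x)\in(0,\infty)\qquad\text{for all }x\in E,\ t\ge0 .
\]
\end{prop}

\begin{proof}
Set $Jf(x)=\gamma\int f(y)m(y,x)dy$, so that $\|Jf\|_1\le\gamma\|f\|_1$, and
\[
w_t(x)=\exp\int_0^t\big(h^\lambda(x-\rho s)-\gamma\big)ds\ \le e^{ct}.
\]
Assumption $(A.c)$ says that $\rho F'=(h^\lambda-\gamma)F+JF$ in the sense of
distributions, and the right-hand side is locally integrable. If $\rho\ne0$, we
take the locally absolutely continuous version of $F$ and $E=\R$. If $\rho=0$, we
let $E$ be the set where the right-hand side vanishes; $X^*$ stays in $E$ because
its jumps have densities. In both cases, for $x\in E$, the function
$s\mapsto w_s(x)F(x-\rho s)$ is locally absolutely continuous with derivative
$-w_s(x)JF(x-\rho s)$. Therefore
\begin{equation}\label{eq:duhF}
F(x)=w_t(x)F(x-\rho t)+\int_0^tw_s(x)\,JF(x-\rho s)\,ds .
\end{equation}
Since $F>0$ almost everywhere, this shows that the version chosen for $\rho\neq0$
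is positive everywhere. Conditioning on the first jump of $X^*$, we find that
$f_t=\hP_tF$ satisfies
\begin{equation}\label{eq:duhf}
f_t(x)=w_t(x)F(x-\rho t)+\int_0^tw_s(x)\,Jf_{t-s}(x-\rho s)\,ds .
\end{equation}
Lemma~\ref{lem:path}(i), with horizon $t$, gives
$\|f_t\|_1\le e^{ct}\int\E_x[F(X^*_t)]dx=e^{ct}\lambda$. Subtracting
\eqref{eq:duhF} from \eqref{eq:duhf},
\[
\|f_t-F\|_1\le\gamma e^{ct}\int_0^t\|f_s-F\|_1\,ds .
\]
By Gronwall's lemma, $f_t=F$ almost everywhere for each $t$. Hence $Jf_t=JF$
everywhere, and the right-hand sides of \eqref{eq:duhF} and \eqref{eq:duhf} agree
at every point of $E$.
\end{proof}

Thus \eqref{eq:PR} defines a Markov semigroup $P^R$ on $E$. We write $\E_F$ for
the expectation when the associated process $Y^R$ starts from the density
$F/\lambda$.

\begin{cor}\label{cor:YR}
The process $Y^R$ has a c\`adl\`ag version, and for every bounded Borel $\Phi$,
\begin{equation}\label{eq:YR}
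\big\langle F,U(\Phi\circ\Rev)\big\rangle=\lambda\,\E_F\big[\Phi(Y^R)\big].
\end{equation}
In particular $\langle F,U1\rangle=\lambda$.
\end{cor}

\begin{proof}
For $x\in E$, Proposition~\ref{prop:stat} shows that
\begin{equation}\label{eq:Q}
Q_x(\Phi)=\frac1{F(x)}\,
\E_x\Big[\Phi(X^*)\,e^{\int_0^Th^\lambda(X^*_s)ds}F(X^*_T)\Big]
\end{equation}
defines a probability measure on $\D$. Take
$\Phi(\omega)=\prod_{j=1}^k\varphi_j(\omega_{t_j})$ with
$0\le t_1<\dots<t_k\le T$. The Markov property of $X^*$ and the identity
$\hP_{T-t_k}F=F$ yield
\begin{align*}
Q_x(\Phi)&=\frac1{F(x)}\,\hP_{t_1}\Big(\varphi_1\hP_{t_2-t_1}\big(\cdots
\varphi_{k-1}\hP_{t_k-t_{k-1}}(\varphi_kF)\big)\Big)(x)\\
&=P^R_{t_1}\Big(\varphi_1P^R_{t_2-t_1}\big(\cdots
\varphi_{k-1}P^R_{t_k-t_{k-1}}\varphi_k\big)\Big)(x).
\end{align*}
So $Q_x$ is the law on $[0,T]$ of $Y^R$ started from $x$. For $\Phi\ge0$,
Lemma~\ref{lem:path}(i) with
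$\Psi(\omega)=\Phi(\omega)e^{\int_0^Th^\lambda(\omega_s)ds}F(\omega_T)$ reads
$\langle F,U(\Phi\circ\Rev)\rangle=\int F(x)Q_x(\Phi)dx$, which is \eqref{eq:YR}.
The general case follows by linearity.
\end{proof}

\section{Non-linear case: Feynman--Kac martingale and large population limit}
\label{sec:FK}

We work directly with the interacting population, and set
\[
A^K_t=\int_0^t(n^K_s-\lambda)\,ds .
\]
The superscript $K$ is omitted when no confusion can arise. We use two standard
facts of martingale theory \cite[Chapters I and II]{JS}. A sum of jumps over the
events of a marked point process, minus its compensator, is a local martingale,
whose bracket is the compensator of the sum of the squared jumps (our
compensators are continuous). And a locally square integrable martingale $M$
satisfies Lenglart's inequality
\begin{equation}\label{eq:leng}
\PP(|M_T-M_0|\ge\varepsilon)\le\eta/\varepsilon^2+\PP(\langle M\rangle_T\ge\eta),
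\qquad\varepsilon,\eta>0 .
\end{equation}

\subsection{The martingale}

Let $\Phi$ be a bounded Borel function on $\D$. Let a single label, equal to
$\omega$ at time $t$, undergo mutations (and no other event) until time $T$. Call
its final value $X^{t,\omega}$, and put
\[
u_t(\omega)=\E\Big[e^{\int_t^Th^\lambda(X^{t,\omega}_s)ds}\,\Phi(X^{t,\omega})\Big],
\qquad
M_t=e^{A_t}\langle H_t,u_t\rangle .
\]
Then $|u_t|\le e^{cT}\|\Phi\|$, and
\[
M_0=\langle Z_0,U\Phi\rangle,\qquad M_T=e^{A_T}\langle H_T,\Phi\rangle .
\]

\begin{lem}\label{lem:mart}
Conditionally on $Z_0$, the process $M$ is a locally square integrable
martingale, and
\begin{multline}\label{eq:bracket}
\langle M\rangle_T=\frac1K\int_0^Te^{2A_t}\int_\D
\Big\{\big(b(\omega_t)+d(\omega_t)+n_t\big)u_t(\omega)^2\\
+\gamma\int_\R\big(u_t(\omega^{t,y})-u_t(\omega)\big)^2m(\omega_t,y)\,dy\Big\}
H_t(d\omega)\,dt .
\end{multline}
\end{lem}

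\begin{proof}
Write $v_t(\omega)=\gamma\int u_t(\omega^{t,y})m(\omega_t,y)dy$. Conditioning on
the first mutation after $t$,
\[
u_t(\omega)=e^{\int_t^T(h^\lambda(\omega_r)-\gamma)dr}\,\Phi(\omega)
+\int_t^Te^{\int_t^s(h^\lambda(\omega_r)-\gamma)dr}\,v_s(\omega)\,ds .
\]
For each $\omega$, the function $t\mapsto u_t(\omega)$ is therefore absolutely
continuous, and for almost every $t$,
\begin{equation}\label{eq:back}
\partial_tu_t+\big(h^\lambda(\omega_t)-\gamma\big)u_t+v_t=0 .
\end{equation}
Between events $H_t$ is constant, so $M$ has derivative
$e^{A_t}\langle H_t,\partial_tu_t+(n_t-\lambda)u_t\rangle$. A birth, a death or a
mutation of an individual with label $\omega$ changes $M$ by $e^{A_t}/K$ times
$u_t(\omega)$, $-u_t(\omega)$ or $u_t(\omega^{t,y})-u_t(\omega)$ respectively.
Adding the compensator of these jumps, the drift of $M$ is $e^{A_t}$ times the
integral against $H_t(d\omega)$ of
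\[
\partial_tu_t+(n_t-\lambda)u_t+b(\omega_t)u_t-\big(d(\omega_t)+n_t\big)u_t
+(v_t-\gamma u_t).
\]
The terms in $n_t$ cancel, and what is left vanishes by \eqref{eq:back}. So $M-M_0$
is a compensated sum of jumps. Up to the $k$-th event, $n_t\le n_0+k/K$ and $M$ is
bounded, so the event times localize $M$. Squaring the jumps gives
\eqref{eq:bracket}.
\end{proof}

\subsection{Law of large numbers for the lineages}

\begin{prop}\label{prop:LLN}
Assume that $Z^K_0$ converges in probability to $F$ for the weak topology. For
every bounded Borel function $\Phi$ on $\D$,
\[
\Delta^K(\Phi):=e^{A^K_T}\langle H^K_T,\Phi\rangle-\langle Z^K_0,U\Phi\rangle
\xrightarrow[K\to\infty]{}0\quad\text{in probability.}
\]
\end{prop}

\begin{proof}
Note that $\Delta^K(\Phi)=M_T-M_0$ is linear in $\Phi$.

\smallskip
\noindent\textbf{Step 1:} Suppose that $\Phi(\omega)=0$ whenever $\|\omega\|>r$.
Then $u_t(\omega)=0$ whenever $|\omega_t|>r$, because $X^{t,\omega}_t=\omega_t$.
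Since $b+d$ is bounded on $[-r,r]$, \eqref{eq:bracket} gives
\[
\langle M\rangle_T\le\frac CK\,e^{2T\bar n^K}\,\bar n^K(1+\bar n^K),
\]
where the constant $C$ does not depend on $K$. As $n^K_0\to\lambda$ in
probability, Lemma~\ref{lem:size} shows that $\bar n^K$ is bounded in probability.
Hence $\langle M\rangle_T\to0$ in probability. Applying \eqref{eq:leng}
conditionally on $Z^K_0$ and integrating, we get $\Delta^K(\Phi)\to0$.

\smallskip
\noindent\textbf{Step 2:} In general we may assume $\|\Phi\|\le1$. Let
$\chi_r(\omega)=1\wedge(\|\omega\|-r)_+$, which belongs to $\CC$. Step~1 applies to
$\Phi(1-\chi_r)$. The local martingale $M'$ associated with $\chi_r$ is
non-negative, so $\E[M'_T\mid Z^K_0]\le M'_0=\langle Z^K_0,U\chi_r\rangle$.
Moreover $|\Delta^K(\Phi\chi_r)|\le M'_T+M'_0$. By Jensen's inequality and
Lemma~\ref{lem:path}(ii),
\[
\limsup_{K\to\infty}\E\big[1\wedge|\Delta^K(\Phi)|\big]
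\le\limsup_{K\to\infty}\E\big[1\wedge2\langle Z^K_0,U\chi_r\rangle\big]
\le2\langle F,U\chi_r\rangle .
\]
The right-hand side tends to $0$ as $r\to\infty$, by dominated convergence.
\end{proof}

\section{Back to the sampled individual}\label{sec:concl}

Given the population, the mean value of $\Phi$ on the reversed lineage of a
uniform individual of $V^K_T$ is
\[
S^K(\Phi)=\frac{\langle H^K_T,\Phi\circ\Rev\rangle}{\langle H^K_T,1\rangle},
\]
which we set to $0$ if the population is extinct.

\begin{thm}\label{thm:main}
Assume $(A)$, and assume that $Z^K_0$ converges in probability to $F$ for the
weak topology.
\begin{itemize}
\item[\textup{(i)}] The probability of extinction by time $T$ tends to $0$. For
every $\Phi\in\CC$, the variable $S^K(\Phi)$ converges in probability to
$\E_F[\Phi(Y^R)]$, and
\begin{equation}\label{eq:main}
\lim_{K\to\infty}
\E\left[\frac{\langle H^K_T,\Phi\circ\Rev\rangle}{\langle H^K_T,1\rangle}\right]
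=\E_F\big[\Phi(Y^R_s,\ s\in[0,T])\big].
\end{equation}
In particular, the reversed lineage converges in law in $\D$ to $Y^R$.
\item[\textup{(ii)}] Suppose also that $(n^K_0)_K$ is uniformly integrable, as it
is under the moment assumption of \cite{HMT}. Then \eqref{eq:main} holds for all
bounded Borel $\Phi$ if and only if
\begin{equation}\label{eq:setwise}
\E\langle Z^K_0,\varphi\rangle\longrightarrow\langle F,\varphi\rangle
\quad\text{for all bounded Borel }\varphi:\R\to\R .
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:LLN}, Lemma~\ref{lem:path}(ii) and
Corollary~\ref{cor:YR}, $e^{A^K_T}\langle H^K_T,1\rangle$ converges in probability
to $\langle F,U1\rangle=\lambda>0$. So the extinction probability tends to $0$.
Multiply the numerator and the denominator of $S^K(\Phi)$ by $e^{A^K_T}$, and
apply Proposition~\ref{prop:LLN} to $\Phi\circ\Rev$. For every bounded Borel
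$\Phi$, we obtain
\begin{equation}\label{eq:key}
S^K(\Phi)-\frac1\lambda\big\langle Z^K_0,U(\Phi\circ\Rev)\big\rangle
\longrightarrow0\quad\text{in probability.}
\end{equation}

(i) If $\Phi\in\CC$, then $U(\Phi\circ\Rev)$ is bounded and continuous. Hence
$S^K(\Phi)$ converges in probability to
$\lambda^{-1}\langle F,U(\Phi\circ\Rev)\rangle$, which equals $\E_F[\Phi(Y^R)]$ by
\eqref{eq:YR}. Since $|S^K(\Phi)|\le\|\Phi\|$, the expectations converge too.

(ii) By uniform integrability, \eqref{eq:key} holds in $L^1$. In view of
\eqref{eq:YR}, the limit \eqref{eq:main} for $\Phi$ is then equivalent to the
limit \eqref{eq:setwise} for $\varphi=U(\Phi\circ\Rev)$. This proves sufficiency.
Conversely, $\Phi(\omega)=\psi(\omega_T)$ gives $\varphi=\psi\,U1$. Since $U1$ is
continuous and positive, every bounded Borel $\varphi$ with compact support is of
this form. The support restriction is removed by noting that $\E n^K_0\to\lambda$,
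so that $\E Z^K_0([-r,r]^c)\to\int_{|x|>r}F$ for every $r$.
\end{proof}

\begin{rem}
Part (i) gives Theorem 1.1 of \cite{HMT}. Theorem 4.2 there states
\eqref{eq:main} for all bounded measurable $\Phi$ without assuming
\eqref{eq:setwise}, and in that generality it is false. Indeed, round every initial
trait toward $0$ to a multiple of $1/K$. This preserves both the weak convergence
and the moment bounds. For $\Phi(\omega)=\ind_{\omega_T\in\mathbb{Q}}$, the
left-hand side of \eqref{eq:main} is then $1$, while the right-hand side is $0$.
Part (ii) says exactly when the measurable version is true. It is true, for
instance, when the initial population consists of $\lfloor\lambda K\rfloor$
independent traits with density $F/\lambda$.
\end{rem}

The description of the jumps of $Y^R$ comes from the same formulas.

\begin{prop}\label{prop:gen}
The process $Y^R$ has slope $-\rho$ between its jumps, and jumps from $x$ into
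$dy$ at rate $\gamma F(y)m(y,x)\,dy/F(x)$. In particular, for
$\varphi\in C^1_b(\R)$, the process $\varphi(Y^R_t)-\int_0^tL^R\varphi(Y^R_s)ds$ is
a local martingale, with $L^R$ given by \eqref{eq:LR}.
\end{prop}

\begin{proof}
By \eqref{eq:Q}, the paths of $Y^R$ have slope $-\rho$ and finitely many jumps in
$[0,T]$. Start from $x\in E$. By \eqref{eq:Q} and Proposition~\ref{prop:stat},
there is no jump before time $s$ with probability
$\sigma_s=w_s(x)F(x-\rho s)/F(x)$, and the first jump occurs in $ds$ and lands in
$dy$ with probability
\[
w_s(x)\,\gamma m(y,x-\rho s)\frac{F(y)}{F(x)}\,dy\,ds
=\sigma_s\ \gamma\,\frac{F(y)\,m(y,x-\rho s)}{F(x-\rho s)}\,dy\,ds .
\]
This is the announced rate. The weight in \eqref{eq:Q} is multiplicative, so after
this jump the process starts afresh from $y$. Compensating the jumps of
$\varphi(Y^R)$ gives the last assertion.
\end{proof}

The drift is printed as $+\rho$ in \cite[Proposition 4.4]{HMT}. The semigroup
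\eqref{eq:PR}, which is the one of that paper, gives $-\rho$.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Ban} V.~Bansaye. Spine for interacting populations and sampling.
arXiv:2105.03185.

\bibitem{CHMT} V.~Calvez, B.~Henry, S.~M\'el\'eard and V.~C.~Tran. Dynamics of
lineages in adaptation to a gradual environmental change. \emph{Ann. H. Lebesgue}
5 (2022). arXiv:2104.10427.

\bibitem{CG} B.~Cloez and P.~Gabriel. On an irreducibility type condition for the
ergodicity of nonconservative semigroups. \emph{C. R. Math. Acad. Sci. Paris} 358
(2020), 733--742.

\bibitem{CHV} A.~M.~G.~Cox, E.~Horton and D.~Villemonais. Binary branching
processes with Moran type interactions. arXiv:2207.03323.

\bibitem{DB} M.~Deangeli Bravo. Ancestral lineages under horizontal trait
transfer: spinal decomposition and time reversal beyond stationarity.
arXiv:2609.39270, 2026.

\bibitem{DM} P.~Del Moral and L.~Miclo. Branching and interacting particle systems
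approximations of Feynman--Kac formulae with applications to non-linear filtering.
In \emph{S\'eminaire de Probabilit\'es XXXIV}, Lecture Notes in Math. 1729,
Springer, 2000, 1--145.

\bibitem{EKLRT} A.~M.~Etheridge, T.~G.~Kurtz, I.~Letter, P.~L.~Ralph and
T.~Tsui Ho Lung. Looking forwards and backwards: dynamics and genealogies of
locally regulated populations. arXiv:2305.14488.

\bibitem{FGP} R.~Forien, J.~Garnier and F.~Patout. Ancestral lineages in
mutation-selection equilibria with moving optimum. arXiv:2011.05192.

\bibitem{HMT} B.~Henry, S.~M\'el\'eard and V.~C.~Tran. Time reversal of spinal
processes for linear and non-linear branching processes near stationarity.
\emph{Electron. J. Probab.} 28 (2023), no.~32, 1--27. arXiv:2201.05223.

\bibitem{HRWB} J.~Hermisson, O.~Redner, H.~Wagner and E.~Baake.
Mutation--selection balance: ancestry, load, and maximum principle.
\emph{Theor. Popul. Biol.} 62 (2002), 9--46.

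\bibitem{JS} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic
Processes}. Second edition, Springer, 2003.

\bibitem{Kub} M.~Kubasch. Empirical distribution of ancestral lineages in
populations with density-dependent interactions. arXiv:2503.00849.

\bibitem{LP} A.~L\"opker and Z.~Palmowski. On time reversal of piecewise
deterministic Markov processes. \emph{Electron. J. Probab.} 18 (2013), no.~13,
1--29.

\bibitem{MT} S.~M\'el\'eard and V.~C.~Tran. Nonlinear historical superprocess
approximations for population models with past dependence.
\emph{Electron. J. Probab.} 17 (2012). arXiv:1107.2052.

\bibitem{Nag} M.~Nagasawa. Time reversions of Markov processes.
\emph{Nagoya Math. J.} 24 (1964), 177--204.

\end{thebibliography}
}

\appendix
\section{Non-explosion of the particle system}\label{app}

We prove Lemma~\ref{lem:size}, working conditionally on $Z_0$. Construct the
system event by event. Let $\tau_k$ be the time of the $k$-th event and
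$\zeta=\sup_k\tau_k$. The drift of $n_t$ is $\langle Z_t,h-n_t\rangle\le c\,n_t$,
so $e^{-c(t\wedge\tau_k)}n_{t\wedge\tau_k}$ is a non-negative supermartingale for
each $k$. Letting $k\to\infty$ in the bound on its mean and in the maximal
inequality, we get
\[
\E\big[n_t\ind_{t<\zeta}\big]\le e^{ct}n_0,
\qquad
\PP\Big(\sup_{t\le T,\ t<\zeta}n_t>r\Big)\le\frac{e^{cT}n_0}{r}.
\]
Mutations occur at total rate $\gamma Kn_t$, so by the first bound only finitely
many occur before $T\wedge\zeta$. All traits therefore remain in a random compact
set until then. By the second bound and the local boundedness of $b$ and $d$, the
total event rate is almost surely bounded on $[0,T\wedge\zeta)$. A counting
process has finitely many points on the event where its compensator is finite.
Hence $\zeta>T$ almost surely, and the second bound is the inequality of the
lemma.\hfill$\square$

\end{document}
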